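# Learning Dual Predictions for Metrical Task Systems from Logarithmically Many Samples

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, nearly exactly, how much data is needed to learn a near-optimal online algorithm for metrical task systems on $n$ points, when requests are independent but not necessarily identically distributed. Given $\widetilde O(\epsilon^{-2}\log n)$ sample sequences, the greedy algorithm guided by an empirical dual solution is within a factor $1+\epsilon$ of the best online algorithm that knows the distributions. The number of samples does not depend on the time horizon, the geometry of the metric or the size of the costs, and $\Omega(\epsilon^{-2}\log n)$ samples are necessary. With a single sample, we obtain an $O(\log n\log\log n)$-competitive algorithm against the offline optimum on every metric. Hence the $\Omega(\log^2 n)$ lower bound for metrical task systems does not extend to independent requests. All guarantees allow an additive term proportional to the diameter.

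## 1 Introduction

An online algorithm commits to each decision before it sees the rest of its input. Worst-case analysis assumes that nothing is known about this input, although in practice one usually has records of earlier instances. Learning-augmented algorithms (Lykouris & Vassilvitskii, 2021) use such records in two stages. A learner turns them into a prediction, and an online algorithm turns the prediction into decisions.

Coester, Tudose and Turoczy (2026) proposed to predict a solution of the dual linear program, and asked that predictions be *useful*, *stable* and *learnable*. For metrical task systems they established each property separately. Their learner minimizes a prediction error up to an additive $\epsilon$ using $O(n^3T^4D^2/\epsilon^2)$ samples, where $n$ is the number of states, $T$ the horizon and $D$ the diameter.

**What to Learn?** Two questions remain. First, minimizing a prediction error does not tell us whether the resulting algorithm makes the best possible use of the data. The natural benchmark is the best online algorithm that knows the input distribution. Second, a sample bound that grows with $T$ is of little use on long instances. Such growth may seem unavoidable, since a dual prediction has $nT$ entries and each sample says little about each of them. We show that, for independent requests, the benchmark can be reached with a number of samples that is nearly logarithmic in $n$ and independent of $T$.

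**Metrical Task Systems (MTS).** In an MTS (Borodin et al., 1992), an algorithm moves in an $n$-point metric space. At each step it sees a cost function, chooses a state, and pays for the movement and for the cost at that state. The model includes caching and $k$-server. The optimal randomized competitive ratio over all $n$-point metrics is $\Theta(\log^2 n)$ (Bubeck et al., 2021; Coester & Lee, 2022; Bubeck et al., 2023).

We assume that the request at time $t$ is drawn independently from an unknown distribution $\mathcal D_t$, which may vary arbitrarily with $t$. This models, for example, demand that depends on the time of day. Before the first request, the algorithm receives $m$ independent sample sequences.

### 1.1 Our Results

**Notation.** We write $\mathrm{ALG}$ for the cost of an algorithm and $\mathrm{OPT}$ for the offline optimum. We write $\mathrm{ON}$ for the least expected cost of an online algorithm that knows $\mathcal D_1,\dots,\mathcal D_T$. Expectations include the samples, and $\log$ has base 2.

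**Theorem 1.1 (Informal).** *For every MTS with independent requests, dual predictions computed in time $O(mTn^2)$ give the following guarantees.*

*(a) (Many samples) With $m=O\big(\epsilon^{-2}\log n\cdot\log(\epsilon^{-1}\log n)\big)$ samples, $\mathbb E[\mathrm{ALG}]\le(1+\epsilon)\mathrm{ON}+\epsilon D$.*

*(b) (Few samples) With any $m\ge1$ samples, $\mathbb E[\mathrm{ALG}]=O\big(1+\frac{\log n\log\log n}{m}\big)(\mathrm{ON}+D)$.*

*(c) (One sample) With $m=1$, $\mathbb E[\mathrm{ALG}]=O(\log n\log\log n)(\mathbb E[\mathrm{OPT}]+D)$.*

*(d) (Stability) If the actual requests are correlated, or differ in distribution from the samples, the bound in (a) degrades linearly in the discrepancy.*

**Theorem 1.2 (Informal).** *With $m$ samples, every algorithm has ratio $1+\Omega\big(\sqrt{\log n/m}+\log n/m\big)$ against $\mathrm{ON}$.*

The two theorems determine the tradeoff between data and performance for every $m$, up to a factor $\log(m+\log n)$ in the number of samples. We do not close this remaining gap. To the best of our knowledge, part (c) is the first $o(\log^2 n)$ bound for independent requests on general metrics, even when the distributions are known. A ratio of $\Omega(\log n)$ is unavoidable even for known i.i.d. requests (Borodin et al., 1992).

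For $k$-server on $N$ points there are at most $N^k$ states, so part (a) needs $\widetilde O(k\log N/\epsilon^2)$ samples.

**Robustness.** The method of Blum and Burch (2000) combines two MTS algorithms into one whose expected cost is at most $1+\epsilon$ times the smaller of their costs, plus $O(D/\epsilon)$. Combining our algorithm with a worst-case optimal one preserves our ratios up to this loss, and also gives ratio $O(\log^2 n)$ on every sequence.

### 1.2 Related Work

**Dual Predictions.** Our decision rule is the greedy rule of Coester et al. (2026), but we train it differently. Their experiments average the optimal duals of the training instances, whereas we average inside each step of the dual recursion. Li, Li and He (2026) compress dual predictions to a set of landmarks. Without compression, their bound for total additive error $\epsilon$ is $\widetilde O(nT^2D^2/\epsilon^2)$ samples. Both papers allow arbitrary correlation across time and compete with the smallest achievable prediction error. We assume independence and compete with the best online algorithm.

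**Online Algorithms from Samples.** For single-item stopping problems, one sample gives the optimal prophet inequality (Rubinstein et al., 2020), and horizon-independent sample bounds are known (Cristi & Ziliotto, 2024; Jin et al., 2024). Gupta et al. (2024) and Hebbar et al. (2026) treat covering problems with samples. Training on the product of the empirical marginals is a standard idea (Guo et al., 2021).

**Stochastic Server Problems.** For $k$-server with known independent distributions, Dehghani et al. (2017) approximate the best online algorithm in polynomial time. Their strategies serve a request and then return, as ours does when samples are scarce. A recent preprint (arXiv:2612.11992) proves an $O(\log k)$ competitive ratio for known i.i.d. requests.

**Techniques.** Our main lemma uses chaining (Dudley, 1967), weighted mixtures over switching strategies (Herbster & Warmuth, 1998), and the telescoping of ball growth rates from tree embeddings (Fakcharoenphol et al., 2004). The new ingredient removes the horizon: we use the dual solution itself as a clock, and this clock runs at nearly the same speed at nearby states.

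## 2 Metrical Task Systems with Samples

Let $(M,d)$ be a metric space with $n\ge2$ points, diameter $D$ and initial state $s_0$. The requests $c_t\colon M\to[0,\infty]$ are drawn independently from $\mathcal D_t$, for $t=1,\dots,T$. We assume $\mathbb E[\min_s c_t(s)]<\infty$. The samples are $c_t^i\sim\mathcal D_t$ for $i=1,\dots,m$, independent of each other and of the requests.

For a 1-Lipschitz function $w$, define the Bellman operator and its increment by

$$
(B^cw)(s)=\min_{x\in M}\{d(s,x)+c(x)+w(x)\},\qquad g^{c,w}=B^cw-w .
$$

The function $B^cw$ is 1-Lipschitz and at least $w$. Hence $g^{c,w}$ is nonnegative and 2-Lipschitz. Also $\min_s g^{c,w}(s)\le\min_s c(s)$, so all expectations below are finite.

The dual program of the stochastic problem maximizes $w_0(s_0)$ subject to $w_T=0$ and $w_{t-1}\le\mathbb E_{c\sim\mathcal D_t}[B^cw_t]$. When the requests are deterministic, this is the dual of Coester et al. (2026). An optimal solution is given by

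$$
w_T=0,\qquad w_{t-1}=\mathbb E_{c\sim\mathcal D_t}[B^cw_t],
$$

and dynamic programming shows that $\mathrm{ON}=w_0(s_0)$.

### 2.1 Algorithm with Dual Predictions

For an integer $q\ge1$, let

$$
\varepsilon(q)=\sqrt{\frac{\log n\cdot\log(2q)}{q}} .
$$

This is nonincreasing in $q$. Let $\varepsilon_0\le1/4$ be a sufficiently small absolute constant, and let $q_0$ be the least integer with $\varepsilon(q_0)\le\varepsilon_0$. Then $q_0=O(\log n\cdot\log\log 4n)$. We set $q=\max\{m,q_0\}$ and $\rho=m/q$.

**Algorithm 1** (Learning the dual)

1. Set $\widehat w_T\gets0$.
2. For $t=T,\dots,1$, set $\widehat\mu_t\gets\frac1q\sum_{i=1}^m g^{c^i_t,\widehat w_t}$ and $\widehat w_{t-1}\gets\widehat w_t+\widehat\mu_t$.

**Algorithm 2** (Serving the requests)

For $t=1,\dots,T$:

1. Receive $c_t$ and serve it at $x_t\in\arg\min_x\{d(s_{t-1},x)+c_t(x)+\widehat w_t(x)\}$, breaking ties by a fixed order.
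2. Draw an independent $\theta_t\in\{0,1\}$ with mean $\rho$. Set $s_t\gets x_t$ if $\theta_t=1$, and $s_t\gets s_{t-1}$ otherwise.

If $m\ge q_0$, then $\widehat w$ is the optimal dual of the empirical distributions and Algorithm 2 is the plain greedy rule. If $m<q_0$, the samples are padded with empty requests, and the algorithm updates its reference state $s_t$ on only a $\rho$ fraction of the steps.

Each $\widehat w_{t-1}$ is a convex combination of $\widehat w_t$ and the functions $B^{c_t^i}\widehat w_t$, so it is 1-Lipschitz.

**Lemma 2.1.** *We have $\mathbb E[\widehat w_0(s_0)]\le\mathrm{ON}$. If $m=1$, then $\mathbb E[\widehat w_0(s_0)]\le\mathbb E[\mathrm{OPT}]$.*

*Proof.* The operator $B^c$ is monotone and concave. Since $B^c\widehat w_t\ge\widehat w_t$, Jensen's inequality and backward induction give

$$
\mathbb E[\widehat w_{t-1}]\le\mathbb E\,\mathbb E_{c\sim\mathcal D_t}[B^c\widehat w_t]\le\mathbb E_{c\sim\mathcal D_t}\big[B^c\,\mathbb E[\widehat w_t]\big]\le w_{t-1}.
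$$

If $m=1$, then $\widehat w_{t-1}\le B^{c^1_t}\widehat w_t$ for all $t$. Hence $\widehat w_0(s_0)$ is at most the offline optimum of the sample sequence, which has the same distribution as $\mathrm{OPT}$. ∎

Write $\kappa_t=d(s_{t-1},x_t)+c_t(x_t)$ and $g_t=g^{c_t,\widehat w_t}(s_{t-1})$, and let $A=\sum_t\theta_t\kappa_t$.

**Lemma 2.2.** *We have $\mathbb E[\mathrm{ALG}]\le\frac{2-\rho}{\rho}\,\mathbb E[A]$. Moreover, on every request sequence,*

$$
A=\widehat w_0(s_0)+\sum_t\big(\theta_tg_t-\widehat\mu_t(s_{t-1})\big), \tag{1}
$$

$$
\sum_t d(s_{t-1},s_t)\le A,\qquad \sum_t\theta_tg_t\le2A,\qquad\sum_t\widehat\mu_t(s_{t-1})\le\widehat w_0(s_0)+A. \tag{2}
$$

*Proof.* Going from $s_{t-1}$ to $x_t$, serving the request, and then going to $s_t$ costs at most $(2-\theta_t)\kappa_t$. By the triangle inequality, $\mathrm{ALG}\le\sum_t(2-\theta_t)\kappa_t$. The first claim follows because $\theta_t$ is independent of $\kappa_t$.

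By the choice of $x_t$, we have $\kappa_t=g_t+\widehat w_t(s_{t-1})-\widehat w_t(x_t)$. Therefore

$$
\theta_t\kappa_t=\theta_tg_t+\widehat w_{t-1}(s_{t-1})-\widehat\mu_t(s_{t-1})-\widehat w_t(s_t),
$$

and summing gives (1). The first bound in (2) is immediate. The second holds because $g_t\le\kappa_t+d(s_{t-1},x_t)\le2\kappa_t$. The third follows from the second and (1). ∎

### 2.2 Learnability

By (1), we must compare the true and empirical means of $g^{c,\widehat w_t}$ along the trajectory of the algorithm. This trajectory depends on all the samples, so we prove a bound that holds for every trajectory at once.

Let $(\mathcal H_u)_{u=0}^N$ be a filtration. Let $f_u\colon M\to[0,2D]$ be $\mathcal H_u$-measurable, and set $\bar f_u=\mathbb E[f_u\mid\mathcal H_{u-1}]$. For an interval $I\subseteq[N]$ and a *path* $\gamma\in M^N$, write

$$
F_I=\frac1q\sum_{u\in I}f_u,\qquad F(\gamma)=\frac1q\sum_uf_u(\gamma_u),\qquad\bar F(\gamma)=\frac1q\sum_u\bar f_u(\gamma_u),
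$$

and $\operatorname{len}(\gamma)=\sum_{u<N}d(\gamma_u,\gamma_{u+1})$.

**Lemma 2.3.** *Suppose that $\varepsilon=\varepsilon(q)\le1/4$, that every $f_u$ is 2-Lipschitz, and that $F_I$ is 2-Lipschitz for every interval $I$. Then there is a random variable $Y$ such that, almost surely, every path $\gamma$ satisfies*

$$
\bar F(\gamma)-F(\gamma)\le C\varepsilon\big(\bar F(\gamma)+F(\gamma)+\operatorname{len}(\gamma)\big)+Y ,
$$

*and $\mathbb E[Y]\le C\varepsilon\big(D+\max_x\mathbb E[F_{[N]}(x)]\big)$. Here $C$ is an absolute constant.*

*Sketch of Proof.* We split each $f_u(\gamma_u)$ into layers, one for each dyadic scale $r$. The layer at scale $r$ has size $O(r)$ and depends only on a coarse version of the path. Its deviation is therefore at most $\varepsilon$ times its mean, plus $O(r/(\varepsilon q))$ times the description length of that coarse path.

Describing *where* the coarse path moves costs the logarithm of a local growth rate, and these logarithms sum to $O(\log n)$ over all scales. Describing *when* it moves would ordinarily cost $\log N$. Instead, we measure time by the accumulated mass $F_I(a)$ at the current coarse location $a$. Since $F_I$ is Lipschitz, these clocks differ by only $O(r)$ between neighboring locations. The full proof is in Appendix A. ∎

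The following theorem gives parts (a)–(c) of Theorem 1.1.

**Theorem 2.4.** *Algorithms 1 and 2 satisfy the following bounds, with absolute implied constants.*

*(a) If $m\ge q_0$, then $\mathbb E[\mathrm{ALG}]\le\mathrm{ON}+O(\varepsilon(m))\,(\mathrm{ON}+D)$.*

*(b) If $m<q_0$, then $\mathbb E[\mathrm{ALG}]=O(q_0/m)\,(\mathrm{ON}+D)$.*

*(c) If $m=1$, then $\mathbb E[\mathrm{ALG}]=O(q_0)\,(\mathbb E[\mathrm{OPT}]+D)$.*

*Proof.* Let $\varepsilon=\varepsilon(q)$ and $W=\mathbb E[\widehat w_0(s_0)]$. Define $\mu_t=\rho\,\mathbb E_{c\sim\mathcal D_t}[g^{c,\widehat w_t}]$, where $\widehat w_t$ is held fixed. The pair $(c_t,\theta_t)$ is independent of the samples and of $s_{t-1}$, so

$$
\mathbb E[\theta_tg_t]=\mathbb E[\mu_t(s_{t-1})]. \tag{3}
$$

List the $N=mT$ samples in order of decreasing $t$, and let $\mathcal H_u$ be generated by the first $u$ of them. If the $u$-th sample is $c^i_t$, set

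$$
f_u=g^{c^i_t,\widehat w_t}-\min_sg^{c^i_t,\widehat w_t}(s),\qquad\gamma_u=s_{t-1}.
$$

Note that $\widehat w_t$ is $\mathcal H_{u-1}$-measurable. Each $f_u$ is 2-Lipschitz with values in $[0,2D]$. Up to an additive constant, $F_{[u]}$ equals $\widehat w_t+\frac1q\sum_{j\le i}g^{c_t^j,\widehat w_t}$. This is a convex combination of 1-Lipschitz functions, so every $F_I$ is 2-Lipschitz. Thus Lemma 2.3 applies.

The subtracted minima do not depend on the state, so their deviations from their conditional means have expectation zero. By (1) and (3),

$$
\mathbb E[A]=W+\mathbb E[\bar F(\gamma)-F(\gamma)]. \tag{4}
$$

By (2) and (3),

$$
\mathbb E[\bar F(\gamma)]\le2\,\mathbb E[A],\qquad\mathbb E[F(\gamma)]\le W+\mathbb E[A],\qquad\mathbb E[\operatorname{len}(\gamma)]\le\mathbb E[A]. \tag{5}
$$

Finally, $F_{[N]}(x)\le\widehat w_0(x)\le\widehat w_0(s_0)+D$. Lemma 2.3 now gives

$$
\mathbb E[A]\le W+C\varepsilon\,\big(4\,\mathbb E[A]+2W+2D\big).
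$$

The quantity $\mathbb E[A]$ is finite, because $\kappa_t\le\min_sc_t(s)+2D$. Choosing $\varepsilon_0\le1/(8C)$ and rearranging yields

$$
\mathbb E[A]\le W+O(\varepsilon)(W+D).
$$

All three claims follow from Lemmas 2.1 and 2.2. ∎

### 2.3 Stability of Dual Predictions

We measure the discrepancy between two request distributions by

$$
\operatorname{dist}(\mathcal D,\mathcal D')=\sup_{w,s}\big|\mathbb E_{c\sim\mathcal D}[(B^cw)(s)]-\mathbb E_{c\sim\mathcal D'}[(B^cw)(s)]\big|,
$$

where $w$ ranges over 1-Lipschitz functions. For finite costs, this is at most the transportation distance with respect to $\|c-c'\|_\infty$. It also handles infinite costs. In $k$-server, moving a request by $\ell$ changes $B^cw$ by at most $2\ell$, so the discrepancy is at most twice the earth mover's distance between the request distributions.

Suppose now that the samples still come from $\mathcal D_1,\dots,\mathcal D_T$, but the requests form an arbitrary random sequence, independent of the samples and the coins. Let $\mathcal D'_t$ be the law of $c_t$ given $c_1,\dots,c_{t-1}$, and define

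$$
\eta=\mathbb E\sum_t\operatorname{dist}(\mathcal D_t,\mathcal D_t').
$$

Let $\mathrm{ON}'$ be the optimal expected online cost for this sequence, with its law known.

**Theorem 2.5.** *If $m\ge q_0$, then $\mathbb E[\mathrm{ALG}]\le\big(1+O(\varepsilon(m))\big)(\mathrm{ON}'+2\eta)+O(\varepsilon(m))\,D$.*

*Proof.* We may assume $\eta<\infty$. Equation (3) now holds up to errors whose absolute values sum to at most $\eta$. This adds at most $\eta$ to the right side of (4) and to the first bound in (5). Lemma 2.3 covers all paths, so it applies unchanged, and

$$
\mathbb E[\mathrm{ALG}]\le(1+O(\varepsilon))(w_0(s_0)+\eta)+O(\varepsilon)D .
$$

It remains to show that $w_0(s_0)\le\mathrm{ON}'+\eta$. Any online algorithm with states $y_t$ satisfies

$$
\mathbb E\big[d(y_{t-1},y_t)+c_t(y_t)+w_t(y_t)\mid\text{past}\big]\ge w_{t-1}(y_{t-1})-\operatorname{dist}(\mathcal D_t,\mathcal D'_t).
$$

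Summing over $t$ proves the claim. ∎

## 3 Lower Bound

**Theorem 3.1.** *There is a constant $c>0$ with the following property. For all $n\ge17$, $m\ge1$ and $\beta\ge0$, and every algorithm using $m$ samples, there are independent request distributions on the $n$-point uniform metric for which*

$$
\mathbb E[\mathrm{ALG}]\ge\Big(1+c\sqrt{\tfrac{\log n}{m}}+c\,\tfrac{\log n}{m}\Big)\mathrm{ON}+\beta .
$$

*Proof.* Call $s_0$ *home* and the other $K=n-1$ points *doors*. All distances are 1. Fix $\alpha\in(0,1/2]$ and an integer $L\ge1$ with

$$
4\alpha^2(m+1)L\le\tfrac14\ln K .
$$

The instance consists of phases, each with an independent, uniformly random *good* door. A phase has three parts.

1. One request costs $\infty$ at home and 0 at the doors.
2. Each of the next $L$ requests costs $\infty$ at home and has independent $\{0,1\}$ costs at the doors. The mean is $1/2-\alpha$ at the good door and $1/2$ at the others.
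3. One request costs 0 at home and $\infty$ at the doors.

Once the good doors are fixed, the requests are independent. By staying at the good door, an algorithm that knows the distributions pays $2+(1/2-\alpha)L$ per phase in expectation.

An algorithm with samples sees at most $(m+1)L$ cost vectors that depend on the good door of a given phase. Each has Kullback–Leibler divergence at most $4\alpha^2$ from a uniformly random vector. By Fano's inequality, before each request of part 2 the algorithm is at the good door with probability at most $(\frac14\ln K+\ln2)/\ln K\le1/2$. Whether it stays or moves, it pays at least the new cost at its previous door. Its expected cost per phase is therefore at least $2+(1/2-\alpha/2)L$.

If $\ln K\ge4(m+1)$, take $\alpha=1/2$ and $L=\lfloor\ln K/(4(m+1))\rfloor$. The ratio of the two costs is at least $1+L/8$. Otherwise take $L=1$ and $\alpha=\sqrt{\ln K/(16(m+1))}$, and the ratio is at least $1+\alpha/5$. In both cases it is $1+\Omega(\sqrt{\log n/m}+\log n/m)$.

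By averaging, some fixed choice of good doors is at least this hard. Taking $c$ small and using enough phases absorbs $\beta$. ∎

## 4 Conclusion

For independent requests, dual predictions give an end-to-end guarantee for every MTS. They reach the performance of the best online algorithm from nearly the least possible amount of data, however long the instance is.

Three questions remain open. Can the factor $\log(2q)$ in $\varepsilon(q)$ be removed? This would make our bounds tight for every $m$. Do $\operatorname{polylog}(k)$ samples suffice for a $(1+\epsilon)$-guarantee for $k$-server? Finally, Theorem 2.5 treats correlation as an error. It would be interesting to exploit it instead, for example when requests are driven by an observed Markov chain.

## A Proof Omitted from the Main Text

We prove Lemma 2.3. Write $\mathcal B(x,r)$ for the closed ball of radius $r$ around $x$, and let $\delta=1/(\varepsilon q)$. The assumption $\varepsilon\le1/4$ gives

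$$
1/q\le\delta\le\varepsilon,\qquad\delta\log n\log(2q)=\varepsilon,\qquad ne^{-q/8}\le1. \tag{6}
$$

The *scales* are the numbers $r=2^{-j}D$ for $j\ge0$, and sums over $r$ range over all scales. All implied constants are absolute.

### A.1 Decomposing a Path by Scale

For each scale $r$, and also for $r=2D$, we construct a net $\mathcal N_r$. Scan the points in nonincreasing order of $|\mathcal B(x,2r)|$, and keep a point if it is at distance more than $4r$ from all points kept so far. The balls $\mathcal B(a,2r)$ for $a\in\mathcal N_r$ are disjoint. Every point $x$ has a net point $\pi_r(x)$ with

$$
d(x,\pi_r(x))\le4r,\qquad|\mathcal B(\pi_r(x),2r)|\ge|\mathcal B(x,2r)| .
$$

Given a path $\gamma$, we define its *anchors* at scale $r$. Set $z^r_1=\gamma_1$. For $u>1$, keep $z^r_u=z^r_{u-1}$ if $d(\gamma_u,z_{u-1}^r)\le r$. Otherwise set $z_u^r=\gamma_u$, and call this a *reset* at scale $r$ and time $u$. There are no resets for $r\ge D$.

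Let $a^r_u=\pi_r(z^r_u)$. Then

$$
d(a_u^r,\gamma_u)\le5r,\qquad|\mathcal B(a^r_u,2r)|\ge|\mathcal B(\gamma_u,r)| . \tag{7}
$$

In particular, $d(a^r_u,a^{2r}_u)\le15r$. For points $a,b$ with $d(a,b)\le15r$, define

$$
\Delta^r_u(a,b)=(f_u(a)-30r)^+-(f_u(b)-60r)^+,\qquad\bar\Delta^r_u(a,b)=\mathbb E[\Delta^r_u(a,b)\mid\mathcal H_{u-1}].
$$

Since $|f_u(a)-f_u(b)|\le30r$, we have

$$
0\le\Delta^r_u(a,b)\le60r\cdot\mathbf 1[f_u(a)>30r]. \tag{8}
$$

As $f_u\le2D$ and $a_u^r=\gamma_u$ for small $r$, the layers telescope:

$$
f_u(\gamma_u)=\sum_r\Delta^r_u(a^r_u,a^{2r}_u),\qquad\bar f_u(\gamma_u)=\sum_r\bar\Delta^r_u(a^r_u,a^{2r}_u). \tag{9}
$$

There are finitely many paths, so these identities hold almost surely for all of them.

### A.2 The Cost of Resets

Let $\sigma_u=f_u(\gamma_u)/q+d(\gamma_u,\gamma_{u+1})$, omitting the distance when $u=N$. Let $S=\sum_u\sigma_u=F(\gamma)+\operatorname{len}(\gamma)$. Define the growth rate

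$$
G_R(x)=\ln\frac{|\mathcal B(x,32R)|}{|\mathcal B(x,R/4)|}.
$$

Consider a reset $e$ at scale $R=R_e$ and time $u$, from anchor $x$ to anchor $x'=\gamma_u$. Let $I_e$ be the interval from the previous reset at this scale (or from time 1) to time $u-1$. Put $S_e=\sum_{v\in I_e}\sigma_v$ and $\ell_e=d(\gamma_{u-1},\gamma_u)$.

The reset is *short* if $\ell_e\le2R$, and *long* otherwise. Its *cost* is

$$
H_e=\begin{cases}G_R(x)+G_R(x')&\text{if $e$ is short},\\ \ln(n^2\ell_e/R)&\text{if $e$ is long}.\end{cases}
$$

**Lemma A.1.** *Every reset has $H_e\ge\ln2$. Summing over the resets at all scales,*

$$
\sum_eR_eH_e=O(\log n)\,S,\qquad\sum_eR_e\ln(1+S_e/R_e)=O(\log n)\,S .
$$

*Proof.* The bound $H_e\ge\ln2$ is clear for long resets. A short reset has $R<d(x,x')\le3R$. The balls $\mathcal B(x,R/4)$ and $\mathcal B(x',R/4)$ are then disjoint, and both lie in $\mathcal B(x,32R)\cap\mathcal B(x',32R)$. The center of the one with fewer points has $G_R\ge\ln2$.

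*First sum.* Define

$$
G'_R(y)=\ln\frac{|\mathcal B(y,33R)|}{|\mathcal B(y,R/8)|}.
$$

The ratio of the radii is less than $2^9$, so telescoping gives $\sum_RG'_R(y)\le9\ln n$. Also $G_R(x)\le G'_R(y)$ whenever $d(x,y)\le R/8$.

The steps $(\gamma_v,\gamma_{v+1})$ for $v\in I_e$ form a walk from $x$ to $x'$. Those that start in $\mathcal B(x,R/8)$ have total length at least $R/8$, and so do those that end in $\mathcal B(x',R/8)$. Hence, for a short reset,

$$
RH_e\le8\sum_{v\in I_e}d(\gamma_v,\gamma_{v+1})\big(G'_R(\gamma_v)+G'_R(\gamma_{v+1})\big).
$$

The intervals $I_e$ at a single scale are disjoint, so short resets contribute $O(\log n)\operatorname{len}(\gamma)$. A step of length $\ell$ causes at most one long reset at each scale $R<\ell/2$. These contribute at most $\sum_{R<\ell/2}R\ln(n^2\ell/R)=O(\ell\log n)$.

*Second sum.* For $H,t\ge0$ we have $\ln(1+t)\le H+e^{-H}t$. By the bound on the first sum, it suffices to show that

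$$
\sum_{e:\,v\in I_e}e^{-H_e}=O(\log n)\quad\text{for every time }v.
$$

Let $y=\gamma_v$. For a short reset with $v\in I_e$, one of $x,x'$ is at distance in $(R/2,4R]$ from $y$. Call it $x''$. The balls of radius $R/4$ around $y$ and $x''$ are disjoint, and both lie in $\mathcal B(y,32R)\cap\mathcal B(x'',32R)$. Therefore

$$
e^{G_R(y)}\ge1+\frac{|\mathcal B(x'',R/4)|}{|\mathcal B(y,R/4)|}\ge1+e^{-G_R(x'')}\ge1+e^{-H_e}.
$$

It follows that $e^{-H_e}\le2G_R(y)\le2G'_R(y)$. There is at most one such reset per scale, so these terms sum to at most $18\ln n$.

For a long reset, $e^{-H_e}=R/(n^2\ell_e)$. Here $\ell_e$ is one of fewer than $n^2$ distances in $M$, and $R<\ell_e/2$. These terms sum to at most 1. ∎

### A.3 Clocks

For a scale $r$ and a point $a$, define

$$
\lambda^r_u(a)=\frac rq\Pr[f_u(a)>30r\mid\mathcal H_{u-1}],\qquad\lambda^r_I(a)=\sum_{u\in I}\lambda^r_u(a).
$$

By (6) and (8), we have $\lambda_u^r(a)\le\delta r$ and $\bar\Delta^r_u(a,b)/q\le60\lambda^r_u(a)$. The next lemma bounds these conditional means by the observed mass, up to a small exceptional part.

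**Lemma A.2.** *There are random variables $P^r_u(a)\ge0$ such that, for all $r$, $a$ and intervals $I$,*

$$
\lambda_I^r(a)\le4r+F_I(a)+\sum_{u\in I}P^r_u(a).
$$

*Their total $P=\sum_{r,a,u}P^r_u(a)$ satisfies $\mathbb E[P]\le4\big(D+\max_x\mathbb E[F_{[N]}(x)]\big)$.*

*Proof.* Fix $r$ and $a$. Let $\xi_u=\mathbf 1[f_u(a)>30r]$ and $p_u=\mathbb E[\xi_u\mid\mathcal H_{u-1}]$. Cut $[N]$ into consecutive blocks, closing a block as soon as its sum of $p_u$ reaches $q$. Every block has $\lambda$-sum at most $2r$.

Call a closed block *bad* if $\sum\xi_u<\frac12\sum p_u$ over that block. Set $P^r_u(a)=\lambda^r_u(a)$ if $u$ lies in a bad block, and $P^r_u(a)=0$ otherwise.

The first and last blocks that meet $I$ contribute at most $4r$ to $\lambda^r_I(a)$. Any other block meeting $I$ is closed and contained in $I$. If it is not bad, it contributes at most $\frac{2r}q\sum\xi_u\le\frac1q\sum f_u(a)$. This proves the first claim.

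From the start of a block, $\exp\big(\sum((1-1/e)p_u-\xi_u)\big)$ is a supermartingale. At the end of a bad block it is at least $e^{(1/2-1/e)q}\ge e^{q/8}$. So each block that is started is bad with conditional probability at most $e^{-q/8}$. At most $1+\lambda^r_{[N]}(a)/r$ blocks are started, and hence

$$
\mathbb E\sum_uP_u^r(a)\le2e^{-q/8}\big(r+\mathbb E[\lambda^r_{[N]}(a)]\big).
$$

We have $\sum_rr\le2D$. Since $\sum_rr\,\mathbf 1[f_u(a)>30r]\le f_u(a)$, we also have $\sum_r\mathbb E[\lambda^r_{[N]}(a)]\le\mathbb E[F_{[N]}(a)]$. Summing over $r$ and $a$ and using (6) completes the proof. ∎

At scale $r$, the *clock* of $a$ is

$$
V_u(a)=F_{[u]}(a)+\lambda^r_{[u]}(a).
$$

A time $u$ is a *tick* of $a$ if $\lfloor V_u(a)/(\delta r)\rfloor>\lfloor V_{u-1}(a)/(\delta r)\rfloor$. Over an interval without ticks, the clock increases by less than $\delta r$. An interval over which it increases by $x$ contains at most $1+x/(\delta r)$ ticks.

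### A.4 Programs

Fix a scale $r$. An *instruction* is a tuple $(a,b,h,h')$, where $a\in\mathcal N_r$, $b\in\mathcal N_{2r}$, $d(a,b)\le15r$, and $h,h'\ge0$ are integers. A *program* is a nonempty finite list of instructions.

A program is executed with a pointer that starts at time 0. The instruction $(a,b,h,h')$ first advances the pointer by $h$ ticks of $a$. It then advances the pointer by $h'$ further ticks of $a$, and *selects* every time passed during this second advance, labeling it $(a,b)$. Execution stops at time $N$ if the ticks run out. Whether time $u$ is selected, and with which label, is determined by $\mathcal H_{u-1}$.

The *gain* of a program $\Pi$ is

$$
\operatorname{gain}(\Pi)=\frac1q\sum_{u\text{ selected}}\big((1-\varepsilon)\bar\Delta_u^r-\Delta_u^r\big),
$$

where each term is evaluated at the label of $u$. By (8), the variable $X=\varepsilon\Delta^r_u/(60r)$ lies in $[0,\varepsilon]$. Thus $e^{-X}\le1-(1-\varepsilon)X$, and

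$$
\mathbb E[e^{-X}\mid\mathcal H_{u-1}]\le\exp\big(-(1-\varepsilon)\,\mathbb E[X\mid\mathcal H_{u-1}]\big).
$$

It follows that $\mathbb E[\exp(\operatorname{gain}(\Pi)/(60\delta r))]\le1$ for every fixed program.

We give the instruction $(a,b,h,h')$ the weight

$$
\frac{\nu(a,b)}{2(h+1)(h+2)(h'+1)(h'+2)}.
$$

For the first instruction, $\nu(a,b)=1/n^2$. For an instruction that follows one with first entry $a^-$,

$$
\nu(a,b)=\frac1{2n^2}+\frac{|\mathcal B(a,2r)|\,|\mathcal B(b,4r)|}{2\,|\mathcal B(a^-,23r)|^2}\cdot\mathbf 1\big[\mathcal B(a,2r)\cup\mathcal B(b,4r)\subseteq\mathcal B(a^-,23r)\big].
$$

The balls around the points of each net are disjoint, so $\sum_{a,b}\nu(a,b)\le1$. Hence the weights of the possible next instructions sum to at most $1/2$.

The weight $\operatorname{wt}(\Pi)$ of a program is the product of the weights of its instructions. All programs together have weight at most 1. Therefore

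$$
Z_r=\sum_\Pi\operatorname{wt}(\Pi)\exp\big(\operatorname{gain}(\Pi)/(60\delta r)\big)
$$

satisfies $\mathbb E[Z_r]\le1$. Since $\ln Z_r\le Z_r$, every program satisfies

$$
\operatorname{gain}(\Pi)\le60\delta r\Big(\ln\frac1{\operatorname{wt}(\Pi)}+Z_r\Big). \tag{10}
$$

This holds simultaneously for all programs, so we may now choose one that depends on $\gamma$ and on $f_1,\dots,f_N$.

### A.5 Encoding a Path

Fix a path and a scale $r$. Cut $[N]$ just before each reset at scale $r$ or $2r$. This gives *segments* $I_i=(t_{i-1},t_i]$ for $i=1,\dots,k_r$. On $I_i$, the pair $(a_u^r,a_u^{2r})$ has a constant value $(a_i,b_i)$.

For $i<k_r$, let $e(i)$ be a reset at scale $r$ or $2r$ and time $t_i+1$. Then $I_i\subseteq I_{e(i)}$. Over all scales, each reset is used as some $e(i)$ at most twice.

We define a program $\Pi_r$ with one instruction $(a_i,b_i,h_i,h'_i)$ per segment. Let $\tau_i$ be the pointer after instruction $i$, with $\tau_0=0$.

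- If $I_i$ contains a tick of $a_i$, the instruction advances to the first such tick. It then selects the remaining times up to the last such tick.
- Otherwise, it advances over all ticks of $a_i$ in $(\tau_{i-1},t_i]$ and selects nothing.

In both cases $\tau_i\le t_i$, and $a_i$ has no tick in $(\tau_i,t_i]$.

**Unselected times.** The unselected times of $I_i$ consist of at most two intervals without ticks and at most one tick. Their $\lambda^r(a_i)$-sum is at most $3\delta r$. Since $\Delta_u^r\ge0$ and $\bar\Delta_u^r/q\le60\lambda_u^r(a_i)$, we obtain

$$
\frac1q\sum_u\big((1-\varepsilon)\bar\Delta^r_u-\Delta^r_u\big)(a_u^r,a_u^{2r})\le\operatorname{gain}(\Pi_r)+180\,\delta r\,k_r . \tag{11}
$$

**Describing the locations.** We claim that, for $i<k_r$ and $e=e(i)$,

$$
\ln\frac1{\nu(a_{i+1},b_{i+1})}\le3H_e . \tag{12}
$$

If $e$ is long, the left side is at most $\ln(2n^2)\le H_e$.

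If $e$ is short, let $s=\gamma_{t_i+1}$ be its new anchor. Then $\ell_e\le2R_e\le4r$, so $d(a_i,s)\le9r$ by (7). Both $\mathcal B(a_{i+1},2r)$ and $\mathcal B(b_{i+1},4r)$ lie in

$$
\mathcal B(s,14r)\subseteq\mathcal B(a_i,23r)\subseteq\mathcal B(s,32R_e).
$$

By (7), each of these two balls has at least $|\mathcal B(s,r)|\ge|\mathcal B(s,R_e/4)|$ points. The left side of (12) is therefore at most $\ln2+2G_{R_e}(s)\le3H_e$.

**Describing the times.** Let $S_i=\sum_{u\in I_i}\sigma_u$. Let $\ell=\ell_{e(i-1)}$ if $i>1$, and $\ell=0$ if $i=1$. We bound the observed mass at $a_i$ on two intervals, using in both cases that every $F_I$ is 2-Lipschitz.

First, for $i>1$, the point $a_{i-1}$ has no tick in $(\tau_{i-1},t_{i-1}]$, and $d(a_{i-1},a_i)\le10r+\ell$. Hence

$$
F_{(\tau_{i-1},t_{i-1}]}(a_i)\le\delta r+2(10r+\ell).
$$

For $i=1$ this interval is empty.

Second, for $u\in I_i$ with $u>t_{i-1}+1$,

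$$
F_{(t_{i-1},u]}(\gamma_u)\le F_{(t_{i-1},u-1]}(\gamma_{u-1})+2d(\gamma_{u-1},\gamma_u)+f_u(\gamma_u)/q .
$$

By induction, $F_{I_i}(\gamma_{t_i})\le2S_i$. Therefore $F_{I_i}(a_i)\le2S_i+10r$.

The $h_i+h_i'$ ticks used by instruction $i$ lie in $J_i=(\tau_{i-1},\tau_i]$. The two bounds give $F_{J_i}(a_i)\le31r+2\ell+2S_i$. Put $P_i=\sum_{u\in J_i}P_u^r(a_i)$. By Lemma A.2, the clock of $a_i$ increases over $J_i$ by at most $66r+4\ell+4S_i+P_i$. Since $1/\delta\le q$,

$$
\ln(h_i+h_i'+2)\le O\big(\log(2q)+\ln(1+\ell/r)+\ln(1+S_i/r)+P_i/r\big). \tag{13}
$$

The terms on the right are controlled as follows.

- For $i>1$, we have $\ln(1+\ell/r)=O(H_{e(i-1)})$.
- For $i<k_r$ and $e=e(i)$, we have $\ln(1+S_i/r)\le\ln2+\ln(1+S_e/R_e)$.
- The last segments of all scales contribute at most $\sum_rr\ln(1+S/r)=O(D+S)$, after weighting by $r$.
- The intervals $J_i$ at one scale are disjoint, so the $P_i$ sum to at most $P$ over all segments and scales.

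**Summing over scales.** Each instruction after the first is preceded by a reset, which has $H_e\ge\ln2$. The first instruction at each scale has $\ln(1/\nu)=2\ln n$. Combining (12) and (13) with Lemma A.1 gives

$$
\begin{aligned}
\sum_rr\Big(\ln\frac1{\operatorname{wt}(\Pi_r)}+k_r\Big)
&=O\Big(\log(2q)\sum_eR_eH_e+\sum_eR_e\ln\Big(1+\frac{S_e}{R_e}\Big)+D\log(2qn)+S+P\Big)\\
&=O\big(\log n\log(2q)\,(S+D)+P\big).
\end{aligned}
$$

Now sum (11) over all scales, and apply (9), (10) and (6). We obtain

$$
(1-\varepsilon)\bar F(\gamma)-F(\gamma)\le O(\varepsilon)\big(F(\gamma)+\operatorname{len}(\gamma)\big)+O(\varepsilon)\Big(D+P+\sum_rrZ_r\Big).
$$

Take $Y$ to be the last term, which does not depend on $\gamma$. By Lemma A.2 and $\mathbb E[Z_r]\le1$, its expectation is $O(\varepsilon)\big(D+\max_x\mathbb E[F_{[N]}(x)]\big)$. This proves Lemma 2.3. ∎
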